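\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Core}{\textnormal{\textsc{Core}}}
\newcommand{\Certify}{\textnormal{\textsc{Certify}}}
\newcommand{\Separate}{\textnormal{\textsc{Separate}}}

\title{Deterministic Decremental Hopsets with Constant Hopbound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,1+\epsilon)$-hopset of a weighted undirected graph is a set of extra edges with which every distance is approximated within $1+\epsilon$ by a path of at most $\beta$ edges. We maintain such a hopset under edge deletions \emph{deterministically} and with \emph{constant} hopbound. For every fixed $\rho>0$, the total update time is $O(mn^\rho)$, the size is $\tilde O(n^{1+1/(2^k-1)})$, and the hopbound is $O(k/\epsilon)^{k+\lfloor1/\rho\rfloor-1}$. The best previous algorithm [Łącki and Nazari, ICALP'22] is randomized, needs an oblivious adversary, and has a further factor of $\log^{k+1/\rho+1}n$ in the hopbound.

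We also show that the term $\lfloor 1/\rho\rfloor$ is necessary. Under the Strong Exponential Time Hypothesis, if $1/\rho$ is not an integer, then even a static algorithm with running time $O(m^{1+\rho})$ cannot achieve hopbound $o(\epsilon^{-\lfloor1/\rho\rfloor})$. This matches our upper bound for $k=1$.

As applications, we obtain deterministic decremental algorithms for $(1+\epsilon)$-approximate shortest paths from one source in $m\cdot2^{\tilde O(\sqrt{\log n})}$ total time, and from polynomially many sources in $\tilde O(m)$ time per source when $m=n^{1+\Omega(1)}$.
\end{abstract}

\section{Introduction}

Hopsets, introduced by Cohen~\cite{Coh}, give up a little accuracy in exchange for paths with few edges. A $(\beta,1+\epsilon)$-hopset of $G$ is a set $H$ of weighted edges that shortens no distance, such that $G\cup H$ joins any two vertices by a path of at most $\beta$ edges and stretch at most $1+\epsilon$. We study how to maintain one while $G$ undergoes edge deletions.

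The best known algorithm is due to Łącki and Nazari~\cite{LN}, and it remains in use in recent work~\cite{KRS}. Write $\nu=1/(2^k-1)$. For $2\nu<\rho<1$, their algorithm maintains a hopset of size $\tilde O(n^{1+\nu})$ and hopbound
\[
\beta=O\Big(\frac{\log n}{\epsilon}\,(k+1/\rho)\Big)^{k+1/\rho+1}
\]
in expected total time $\tilde O(\frac\beta\epsilon(m+n^{1+\nu})n^\rho)$, against an oblivious adversary. They ask whether a small hopbound can be maintained deterministically. The closest deterministic result, by Bernstein, Probst Gutenberg and Saranurak~\cite{BPS21}, is an emulator with hopbound $n^{o(1)}$. We answer the question, and we also remove $n$ from the hopbound.

\begin{theorem}\label{thm:main}
Fix $0<\rho<1$. Let $G$ be an undirected graph with polynomial weights, subject to edge deletions. For every integer $1\le k\le\log\log n$ and every $1/\mathrm{polylog}(n)\le\epsilon<1$, we can deterministically maintain a $(\beta,1+\epsilon)$-hopset of size $\tilde O(n^{1+\frac1{2^k-1}})$ with
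\[
\beta=O(k/\epsilon)^{k+\lfloor1/\rho\rfloor-1}
\]
in total update time $O(mn^\rho)$. The hidden constants depend on $\rho$.
\end{theorem}

For fixed $\rho$, this hopbound is at least as good as that of the randomized \emph{static} algorithms of Elkin and Neiman~\cite{EN16,EN19}. To our knowledge, no decremental algorithm with this running time had constant hopbound before, even against an oblivious adversary. Theorem~\ref{thm:general} gives the tradeoff for all parameters, including subconstant $\rho$.

\paragraph{Limits on the hopbound.}
If running time is ignored, hopbound $O(k/\epsilon)^{k-1}$ is possible at this size~\cite{HP,EN19}, and for constant $k$ the exponent is optimal~\cite{ABP}. One would like to reach this bound in time $O(mn^\rho)$ for every $\rho>\nu$. We show that this is impossible under the randomized Strong Exponential Time Hypothesis (SETH)~\cite{IP}, even with no deletions.

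\begin{theorem}\label{thm:lower}
Let $L\ge1$ be an integer and $0<\rho<1/L$. Suppose that $\beta(\epsilon)=o(\epsilon^{-L})$ as $\epsilon\to0$, and that for each fixed $\epsilon$ a $(\beta(\epsilon),1+\epsilon)$-hopset of an $m$-edge graph can be computed in randomized time $O(m^{1+\rho})$. Then there is $\delta>0$ such that, for every $w$, satisfiability of $w$-CNF formulas on $n$ variables can be decided in randomized time $O(2^{(1-\delta)n})$. In particular, SETH fails.
\end{theorem}

Suppose that $1/\rho$ is not an integer. For $k=1$, the two theorems determine the best hopbound attainable in time $O(mn^\rho)$: under SETH it is $\epsilon^{-\lfloor1/\rho\rfloor}$ up to a constant factor. For larger $k$, our exponent is the sum of the two lower bounds $k-1$ and $\lfloor1/\rho\rfloor$, so it is within a factor of two of optimal. We do not know whether the sum itself is necessary. A barrier of a different kind, for constructing directed shortcuts, appears in~\cite{HRZ}.

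\subsection{Applications of Our Decremental Hopsets}

The structures behind Theorem~\ref{thm:main} give deterministic algorithms for single-source, multi-source and all-pairs shortest paths (SSSP, MSSP and APSP).

\paragraph{$(1+\epsilon)$-SSSP and $(1+\epsilon)$-MSSP.}
The next theorem derandomizes the single-source and multi-source bounds of~\cite{LN}.

\begin{theorem}\label{thm:sssp}
For constant $\epsilon>0$, we can deterministically maintain $(1+\epsilon)$-approximate distances under edge deletions
\begin{enumerate}[(a)]
\item from one source, in total time $m\cdot2^{O(\sqrt{\log n\log\log n})}$;
\item from $s=n^{\Omega(1)}$ sources, in total time $\tilde O(sm)$, provided that $m=n^{1+\Omega(1)}$.
\end{enumerate}
\end{theorem}

Deterministic total time $m^{1+o(1)}$ for one source was known~\cite{BPS21}, and recently also for directed graphs~\cite{CLMW}. As far as we know, no deterministic algorithm had reached the factor $2^{\tilde O(\sqrt{\log n})}$.

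\paragraph{Approximate APSP.}
Haeupler, Long and Saranurak~\cite{HLS} give a deterministic oracle with update time $n^\rho$ and stretch $2^{\mathrm{poly}(1/\rho)}$. It is fully dynamic and has worst-case update time. For deletions only, we obtain a near-linear exponent.

\begin{theorem}\label{thm:apsp}
For fixed $0<\rho<1$, there is a deterministic decremental distance oracle with stretch $(2/\rho)^{O(1/\rho)}$, total update time $O(mn^\rho)$ and query time $O(\log^2n)$.
\end{theorem}

We do not derandomize the $(2k-1)(1+\epsilon)$-approximate oracle of~\cite{LN}.

\subsection{Preliminaries and Notation}

The graph $G=(V,E,w)$ is simple and has integer weights in $[1,n^{O(1)}]$. Initially it has $m$ edges and no isolated vertices. We write $d$ for the current distance, which never decreases, and $B(v,r)=\{x:d(v,x)\le r\}$. Diameters are measured in $d$ unless stated otherwise.

To measure work by counting vertices, we use the \emph{split graph} $\hat G$. Each vertex of $G$ has one main copy and one further copy for each incident edge. Copies of one vertex are pairwise joined by edges of weight $0$, which are never stored. Each edge of $G$ joins its own two copies. Distances are unchanged, and the vertex set $\hat V$ has size $N=2m+n\le n^2$. We identify $V$ with the main copies.

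Given an integer $2\le\kappa\le\log^{O(1)}N$, we put
\[
g=N^{1/\kappa},\qquad\gamma=g\log N,\qquad t=8\kappa^3,\qquad\tau=12\kappa^2t=96\kappa^5 .
\]
All auxiliary graphs have size $N^{O(1)}$. An ES tree~\cite{ES} maintains distances up to $\ell$ from a shrinking set, in a decremental graph with $E$ edges of positive integer length, in total time $\tilde O(E\ell)$.

\section{Overview of Our Algorithms}

\paragraph{Clusters instead of centers.}
Static hopsets~\cite{EN16,EN19,HP} use growing radii $R_j$ and sizes $b_j$. Roughly, a vertex has level $j$ if $j$ is the first index for which its ball of radius $R_j$ has at most $b_{j+1}$ vertices. It then has a sampled center nearby, and that center can afford to explore the ball. An adaptive adversary defeats this by isolating the centers. Following the robust cores of~\cite{BPS21}, we replace centers by shrinking sets of small diameter. The difficulty is to certify the diameter.

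\paragraph{Certifying the diameter.}
We run an ES tree from a smaller set and certify that set recursively, in a sparse virtual graph whose edges are short paths of the real graph. When the recursion fails, we add a matching between far-apart parts of the virtual graph. This is in the spirit of Chuzhoy's distanced matching game~\cite{Chu23}. The virtual graph stays sparse for the same reason as parallel greedy spanners~\cite{HHT,BHHT}. Congestion balancing~\cite{BPS20,BPS21} limits the number of virtual edges that deletions destroy.

Each recursion level multiplies lengths by $\tau$. A black-box use would therefore lose $\tau^{\Theta(1/\rho)}$ at each of the $1/\rho$ levels of the hopset. We avoid this by using the definition of level: around a vertex of level $j$, all smaller balls are already large. So each deeper recursive call can work at a smaller radius, and this offsets the growth in lengths. To find these nested sets we keep tentative groups, which are split only when a far pair is found. The splitting adapts static and decremental neighborhood covers~\cite{ABCP,Che,Chu21}.

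\paragraph{Removing $\log n$.}
As in~\cite{HKN,LN}, each distance scale is computed with the help of smaller scales, using monotone ES trees~\cite{HKN}. Errors accumulate over the scales, and this is the source of the $\log n$ in~\cite{LN}. We confine the accumulation to auxiliary graphs, called networks. The hopset is built from them in one final pass, so their quality affects only the running time.

\paragraph{The lower bound.}
We turn a formula into a nested layered graph in which a satisfying assignment traces a shortest path. Convexity, used as in~\cite{Beh,ABP}, forces a path to be consistent with values that its vertices do not store. An accurate shortcut along this path then proves that the formula is satisfiable.

\section{Decremental Hopset}

\subsection{Networks and basic tools}

\begin{definition}
A \emph{$(u,a,\eta,\Delta)$-network}, where $\eta\le1$, is a dynamic bipartite graph $\Gamma$ between $\hat V$ and a changing set of \emph{hubs}. Its edge lengths are positive multiples of $u$. A \emph{step} is a two-edge path between vertices of $\hat V$. We require the following.
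\begin{enumerate}[(N1)]
\item All edges of a hub are inserted when the hub is created. Afterwards they are only lengthened or deleted. At most $\Delta$ edge updates, including insertions, concern any one vertex of $\hat V$.
\item A step from $x$ to $y$ has length at least $d(x,y)$.
\item Let $\pi$ be a path in the current $\hat G$, and put $\phi^*=(1+\eta)w(\pi)+a$. There are at most $\phi^*/u$ \emph{waypoints} $x_0,x_1,\dots$ on $\pi$, running from its first vertex to its last, with labels $\phi_0=0$ and $\phi_i\le\phi^*$. Now and at every earlier time, each $x_i$ with $i\ge1$ has a step of length at most $\phi_i-\phi_{i'}$ from some $x_{i'}$ with $i'<i$.
\end{enumerate}
\end{definition}

After each deletion, a network is fully updated before any structure that uses it. Let $\Gamma[A]$ be $\Gamma$ without the vertices of $\hat V\setminus A$. By (N3),
\begin{equation}\label{eq:three}
r\ge a,\quad d(x,y)\le r,\quad B(x,r)\subseteq A\qquad\Longrightarrow\qquad d_{\Gamma[A]}(x,y)\le3r .
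\end{equation}
The next three lemmas are proved in the appendices.

\begin{lemma}[Monotone ES tree]\label{lem:es}
Let $C\subseteq\hat V$ be fixed, let $S\subseteq C$ be a shrinking set, and let $R\ge a$. We can maintain nondecreasing estimates $\hat d(x)\in[0,3R]\cup\{\infty\}$ for $x\in C$ that vanish on $S$ and satisfy
\[
d(S,x)\le\hat d(x)\le(1+\eta)w(\pi)+a,
\]
where the upper bound holds for every path $\pi$ in $\hat G[C]$ from $S$ to $x$ of weight at most $R$. The total time is $\tilde O((|C|+U)R/u)$, where $U\le\Delta|C|$ is the number of edge updates in $\Gamma[C]$.
\end{lemma}

Consider a collection of subsets of a ground set of size $N'\le N^{O(1)}$. Initially it consists of the ground set, at \emph{depth} $0$. Put $\mu=(eN')^{1/\kappa^2}$ and $\lambda=4\mu-3$. Give each element the weight\footnote{Computing these weights to $O(\log N)$ bits is enough.} $\omega(v)=\exp(\sum_{A\ni v}\lambda^{-\mathrm{depth}(A)})$. A pair $B\subseteq B'$ is \emph{good} if $\omega(B')\le\mu\,\omega(B)$. \emph{Cutting} a good pair from a set $A\supseteq B'$ replaces $A$ by $A\setminus B$ and adds $B'$ to the collection, one level deeper than $A$.

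\begin{lemma}[Ball growing]\label{lem:cut}
After any sequence of cuts, every chain $\emptyset\ne B_0\subseteq\dots\subseteq B_{\kappa^2}$ contains a good consecutive pair. If all depths are at most $\kappa$, then each element has belonged to only $\gamma^{O(1)}$ sets.
\end{lemma}

\begin{lemma}\label{lem:static}
Let $Y$ be a static graph with \emph{tokens} placed on its nodes, and let $r>0$. The following can be done deterministically in time $\gamma^{O(1)}$ times the input size.
\begin{enumerate}[(a)]
\item Given a partition of the tokens into blocks, remove disjoint pairs, each within one block and at distance more than $r$, so that any two remaining tokens of one block are at distance at most $4\kappa^2r$.
\item Given a set $M$ of disjoint pairs at distance more than $4\kappa^2r$, find $M'\subseteq M$ with $|M'|\ge|M|/\gamma^{O(1)}$ such that every first token of $M'$ is at distance more than $r$ from every second token of $M'$.
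\end{enumerate}
\end{lemma}

\subsection{Certifying a small diameter}

Fix $J=O(\log N)$ and powers of two $1=b_0\le b_1\le\dots\le b_{J+1}$ with $b_{j+1}\le qb_j$. Put $\theta_j=(j+1)/(2J+2)$. A \emph{block of height $j$} is a sequence of $b_j\le N$ tokens. Cutting it into consecutive segments of length $b_s$ gives its blocks of height $s$.

The procedure $\Core_j$, for $j\le J$, receives a subset $K$ of a block of height $j$. For each $1\le s\le j$ it also receives a threshold $r_s\ge1$ and a dynamic graph $\Gamma_s$ with positive integer lengths, on whose nodes the tokens lie. Some nodes are \emph{ports}. Every edge has a port as an endpoint, and at most $\Delta$ edge updates concern any one port. With $\ell_s=12\kappa^2r_s$, we assume:
\begin{enumerate}
\item[(P)] If two tokens are at distance at most $4\kappa^2r_s$ in $\Gamma_s$, then there is a set of at most $\ell_s$ ports such that, now and at every earlier time, the tokens are joined by a path of length at most $\ell_s$ that uses no other port.
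\end{enumerate}
A pair of tokens is \emph{violated at height $s$} if it lies in one block of height $s$ and its distance in $\Gamma_s$ exceeds $r_s$. Let $\ell=\max_s\ell_s$. Let $E$ bound the sizes of the graphs, and let $U$ count their updates during the run.

\begin{lemma}\label{lem:core}
The procedure $\Core_j$ removes tokens from $K$ only in violated pairs, and the caller may remove further tokens at any time. It stops only when $|K|<\theta_jb_j$. Until then it works in rounds, and in each round it maintains a nonempty shrinking set $Z\subseteq K$, the \emph{core}.
\begin{enumerate}[(a)]
\item Let $D$ be a pseudometric on the tokens that currently satisfies $D\le w_s\,d_{\Gamma_s}/r_s$ for all $s$. Then $Z$ has $D$-diameter at most $2\sum_{s=1}^j\tau^{j-s+1}w_s$.
\item There are at most $\gamma^{O(1)}(\Delta\ell^2+U/b_j)$ rounds.
\item The time is $\gamma^{O(J)}(E\ell+qb_j)$ per round, plus $\tilde O(U)$ in total.
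\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ there is one round, in which $Z$ is the single token until the caller removes it. For $j\ge1$ we use a subroutine $\Certify_j$, which in turn uses $\Core_{j-1}$.

\paragraph{The subroutine $\Certify_j$.}
It receives decremental unweighted graphs $X_1,\dots,X_j$ on the block, and its own copy $K'$ of $K$, with $|K'|\ge\theta_jb_j$. It stops as soon as $|K'|<\theta_{j-1}b_j$.

Until then, some block of height $j-1$ contains at least $\theta_{j-1}b_{j-1}$ tokens of $K'$. We run $\Core_{j-1}$ on these tokens until it stops, and then pass to another such block. For this call, $\Gamma_s$ is $X_s$ with every edge subdivided by a port, and $r_s=2t$. Property (P) holds because $X_s$ is decremental. Removals from $K'$ and from the token set of $\Core_{j-1}$ are shared.

In each round of $\Core_{j-1}$, we maintain an ES tree of depth $t$ in $X_j$ from its core $Z'$. If some $y\in K'$ is farther than $t$ from $Z'$, we remove $y$ together with any token of $Z'$. Thus $\Certify_j$ only removes pairs that, for some $s$, lie in one block of height $s$ and are at distance more than $t$ in $X_s$.

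\paragraph{The procedure $\Core_j$.}
We keep graphs $X_1,\dots,X_j$ on the block, initially empty. Each edge of $X_s$ is represented by a path of length at most $\ell_s$ in $\Gamma_s$. It is \emph{killed}, that is, deleted, when an edge of this path is updated. Each port of $\Gamma_s$ has a capacity, initially $1$. A port is \emph{saturated} if the number of current paths through it equals its capacity. A round has three parts.
\begin{enumerate}
\item For each $s$, apply Lemma~\ref{lem:static}(a) to $K$ and its blocks of height $s$, in $\Gamma_s$ with radius $r_s$. Stop if $|K|<\theta_jb_j$.
\item Consider the pairs removed by $\Certify_j$ in the previous round whose tokens are both still in $K$. If there are fewer than $b_j/(8J+8)$, skip this part. Otherwise choose the height $s$ with the most pairs, and apply Lemma~\ref{lem:static}(b) to them in $X_s$ with radius $2\kappa$. This gives a set $M'$ of at least $b_j/\gamma^{O(1)}$ pairs.

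While some unused first token and some unused second token of $M'$ are joined in $\Gamma_s$ by a path of length at most $\ell_s$ without saturated ports, add the corresponding edge to $X_s$ and mark both tokens as used. If fewer than $|M'|/4$ edges are added, double the capacity of every saturated port of $\Gamma_s$.
\item Start $\Certify_j$ and output $Z=K'\cap K$. The round ends when $\Certify_j$ stops or $Z$ becomes empty.
\end{enumerate}

\paragraph{Diameter.}
An edge of $X_s$ has $D$-length at most $12\kappa^2w_s$, so $D\le\tau w_s\,d_{X_s}/t$. By induction, $Z'$ has diameter at most $2\sum_{s<j}\tau^{j-s}\cdot\tau w_s$. Every token of $K'$ is within $\tau w_j$ of $Z'$. This proves (a).

\paragraph{The graphs $X_s$ are sparse.}
Take the current edges of $X_s$, and reinsert them round by round into the empty graph. Each round adds a matching whose pairs were at distance more than $2\kappa$. Put $z=1/(2g)$ and $f(v)=\sum_xz^{\mathrm{dist}(v,x)}\in[1,b_j]$. For a matched pair $v,v'$, every $x$ is at distance more than $\kappa$ from one of the two. So the new value of $f(v)$ is at least
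\[
\sum_x\max\{z^{\mathrm{dist}(v,x)},z^{1+\mathrm{dist}(v',x)}\}\ \ge\ f(v)+zf(v')-b_jz^{\kappa+1}\ \ge\ f(v)+\tfrac z2f(v').
\]
The same holds with $v$ and $v'$ exchanged, so $f(v)f(v')$ grows by a factor of at least $(1+z/2)^2$. No value of $f$ decreases, and $\prod_vf(v)\le b_j^{b_j}$. Hence $X_s$ always has at most $F=O(gb_j\log N)$ edges.

\paragraph{Number of rounds.}
Suppose that part 2 is skipped in a round other than the first. Then at least $b_j/(8J+8)$ tokens have left $K$ since $\Certify_j$ was last started. Indeed, either it stopped after removing more than $b_j/(4J+4)$ pairs, or all of its at least $\theta_{j-1}b_j$ remaining tokens left $K$. So there are $O(J)$ such rounds.

Next consider a round that doubles capacities at height $s$. Call two tokens of one block of height $s$ \emph{blocked} if both are in $K$ and every path of length at most $\ell_s$ between them contains a saturated port. At least $|M'|/2$ pairs of $M'$ have both tokens unused. If a block contains $x$ of these pairs, then it contains at least $x^2$ blocked pairs. By Cauchy--Schwarz, at least $b_jb_s/\gamma^{O(1)}$ of the at most $b_jb_s$ pairs are blocked.

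Fix a pair, and consider the last doubling round in which it is blocked. By part 1, it is then at distance at most $4\kappa^2r_s$, so (P) gives a set of at most $\ell$ ports. Whenever the pair is blocked, one of these ports is doubled. A port is doubled $O(\log N)$ times, since a saturated port has capacity at most $F$. So each pair is blocked $O(\ell\log N)$ times, and there are at most $\gamma^{O(1)}\ell$ doubling rounds.

A doubling raises the total capacity by at most $F(\ell+1)$. An update at a port kills at most as many edges as the capacity of that port. So at most $U+\gamma^{O(1)}\Delta\ell^2b_j$ edges are ever killed. Each of the remaining rounds adds at least $b_j/\gamma^{O(1)}$ edges, and at most $jF$ edges are present at the end. This proves (b), with a constant in the exponent that does not depend on $j$.

\paragraph{Running time.}
Part 2 is implemented with one ES tree on a frozen copy of $\Gamma_s$, from which saturated ports and used sources are deleted. So a round costs $\gamma^{O(1)}(E+b_j)\ell$, plus the time $T_j$ of one run of $\Certify_j$. Such a run calls $\Core_{j-1}$ at most once per block of height $j-1$. The calls have $\Delta=O(1)$ and $\ell=\gamma^{O(1)}$, and they see $O(jF)$ updates in total. By (b) they have $\gamma^{O(1)}b_j/b_{j-1}$ rounds in total. Hence
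\[
T_j\le\gamma^{O(1)}\frac{b_j}{b_{j-1}}\,(b_j+T_{j-1}),\qquad T_0=O(1).
\]
This gives $T_j\le\gamma^{O(j)}qb_j$ and proves (c).
\end{proof}

\subsection{Maintaining the clusters}

Fix a $(u,a,\eta,\Delta)$-network $\Gamma$. We first maintain groups that have no diameter guarantee, but that can be split a limited number of times.

\begin{lemma}\label{lem:groups}
Let $r\ge a$, let $A\subseteq\hat V$, and let $T$ be a shrinking set of \emph{terminals} with $B(v,r)\subseteq A$ for all $v\in T$. In total time $\gamma^{O(1)}\Delta|A|$ we can maintain a partition of $T$ into \emph{groups} with the following properties.
\begin{enumerate}[(a)]
\item After its creation, a group $P$ only loses members. It has a fixed \emph{domain} $\dom P\subseteq A$ that contains $B(v,r)$ for all $v\in P$.
\item Each vertex lies in the domains of only $\gamma^{O(1)}$ of the groups ever created.
\item If $x$ and $y$ are in one group and $d(x,y)>48\kappa^2r$, then we may call $\Separate(x,y)$, which makes at least one of them leave that group.
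\end{enumerate}
\end{lemma}

\begin{proof}
We keep a collection of sets as in Lemma~\ref{lem:cut}, starting from $A$, and call them \emph{cells}. Each terminal is assigned to a cell that contains its ball of radius $r$. The terminals of a cell $Q$ are divided into groups. Their domain is $Q^0$, the set that $Q$ was at its creation. Put $\varrho=6\kappa^2r$.

To \emph{grow} from a terminal $x$ of $Q$, run Dijkstra's algorithm in $\Gamma[Q]$. Let $B_i$ be the set of vertices of $Q$ within distance $6ri$ of $x$. Stop at the first good pair $(B_i,B_{i+1})$, or as soon as more than $|Q^0|/g$ vertices are settled. By Lemma~\ref{lem:cut}, all settled vertices are within distance $\varrho$. In the second case we call $x$ \emph{crowded}, and we call the settled vertices its \emph{witnesses}.

In the first case we cut the pair from $Q$. The terminals of $Q$ within distance $6ri+3r$ of $x$, including $x$, move to the new cell $B_{i+1}$. By~\eqref{eq:three}, their balls lie in $B_{i+1}$, and the balls of the other terminals of $Q$ avoid $B_i$. Sizes drop by a factor of $g$ with each level of depth, so depths are at most $\kappa$.

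To \emph{regroup} $Q$, dissolve its groups. Then repeatedly grow from an ungrouped terminal $x$. If $x$ is crowded, form a group from the ungrouped terminals within distance $2\varrho$ of $x$ in $\Gamma[Q]$. These groups have diameter at most $4\varrho$. Their centers have disjoint witness sets, so there are at most $g$ of them. Every cell is regrouped when it is created.

For $\Separate(x,y)$, grow from $x$ and $y$ in lockstep, and stop when one search makes a cut. If both are crowded, regroup $Q$. In that case, every witness of $x$ is now at distance more than $6\varrho$ from every witness of $y$, because $d(x,y)>8\varrho$. At the previous regrouping the same pairs were at distance at most $\varrho+4\varrho+\varrho$. So more than $|Q^0|^2/g^2$ pairs of $Q^0$ have crossed the threshold $6\varrho$, and each pair crosses it only once. Thus a cell is regrouped at most $g^2+1$ times. Together with Lemma~\ref{lem:cut}, this gives (b).

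Each cell stores $\Gamma[Q]$, with the edges of every hub sorted by length. Scanning these lists lazily, a search costs $\tilde O(\Delta)$ per settled vertex. A cut therefore costs $\tilde O(\Delta|B_{i+1}|)$. The other work in a regrouping costs $\tilde O(g\Delta|Q^0|)$. The time bound follows from Lemma~\ref{lem:cut}.
\end{proof}

\begin{theorem}\label{thm:clusters}
Let $J\ge1$ and $b_{J+1}\ge N$. Let $R_0\ge a$ and $R_j\ge\tau^3R_{j-1}$ for $1\le j\le J$. For a fixed $\Psi=\gamma^{O(J)}$, we can deterministically maintain a partition of $\hat V$ into \emph{clusters}. A cluster $P$ has a fixed level $j\le J$ and a fixed \emph{territory} $C(P)$, and it only loses members. The level of a vertex never increases. Moreover:
\begin{enumerate}[(a)]
\item If $j=0$, then $P$ is a single vertex. Otherwise $b_j<N$, and $P$ has diameter at most $\tau^3R_{j-1}$.
\item $|C(P)|\le b_{j+1}$, and $B(v,R_j)\subseteq C(P)$ for all $v\in P$.
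\item At most $\Psi N/b_j$ clusters of level $j$ are ever created. Over time, each vertex belongs to at most $\Psi$ clusters and lies in the territories of at most $\Psi^2q$ clusters.
\item We maintain the estimates $\hat d_P$ of Lemma~\ref{lem:es} for the sources $P$, the set $C(P)$ and the radius $R_j$.
\end{enumerate}
The total time, apart from maintaining $\Gamma$, is $Nq(\Psi\Delta R_J/u)^{O(1)}$.
\end{theorem}

\begin{proof}
A \emph{task of level $j$} consists of a set $C$ with $|C|\le b_{j+1}$, and a shrinking set of terminals whose balls of radius $R_j$ lie in $C$. We start with the task of level $J$ in which both sets are $\hat V$. In a task of level $0$, each terminal is a cluster with territory $C$.

A task of level $j\ge1$ runs Lemma~\ref{lem:groups} with radius $S_j=\tau^2R_{j-1}$. Each resulting group runs the lemma again, on its own domain and members, with radius $R_{j-1}$. Each of these \emph{$R_{j-1}$-groups} runs it with radius $R_{j-2}$, and so on down to $R_0$. A vertex that leaves a group also leaves all groups below it.

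There is one exception. If an $R_s$-group is created with a domain of size at most $b_{s+1}$, then it becomes a new task of level $s$, and its members leave the present task for good. In particular, an $S_j$-group whose domain has size at most $b_j$ is emptied at once. The other $S_j$-groups are the clusters of the task, and their territory is $C$.

Along any chain of nested groups, across all tasks, the radius strictly decreases through the list $S_J,R_{J-1},S_{J-1},\dots,R_0$. So each vertex lies in at most $\Psi=\gamma^{O(J)}$ domains, counting $\hat V$ as one. A task creates at most $\Psi|C|/b_j\le\Psi q$ clusters. This gives (b) and (c). The groups and the estimates in (d) fit within the time bound. It remains to enforce the diameter bound for a cluster $P$ of level $j\ge1$. We do so by a sequence of runs of $\Core_j$.

\paragraph{Choosing a block.}
Put $N_0=8J\Psi|\dom P|$, and place $\lceil N_0/|P|\rceil$ tokens on each member of $P$. Order the tokens so that every group below $P$ is contiguous, and cut the order into blocks. Call a block of height $s\ge1$ \emph{mixed} if it is not contained in one $R_{s-1}$-group.

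Every such group has a domain of more than $b_s$ vertices inside $\dom P$. So there are at most $\Psi|\dom P|/b_s$ of them, and at most that many mixed blocks of height $s$. Over all heights, at most $N_0/8$ tokens lie in mixed blocks. The complete blocks of height $j$ contain at least $N_0/2$ tokens. Hence one of them has at least $3b_j/4$ tokens that lie in no mixed block. These tokens form $K$.

\paragraph{A run.}
Start $\Core_j$ with $\Gamma_s=\Gamma[\dom P]$ for all $s$, measuring lengths in units of $u$. The ports are the vertices of $\dom P$, and $r_s=144\kappa^2R_{s-1}/u$. We have $4\kappa^2r_su\le S_j$, and $\dom P$ contains the ball of radius $S_j$ around every token. So (P) follows from (N2) and (N3).

When a vertex leaves $P$, we remove its tokens. If $\Core_j$ removes a pair violated at height $s$, then by~\eqref{eq:three} its vertices are at distance more than $48\kappa^2R_{s-1}$. They were in one $R_{s-1}$-group at the start of the run. If both are still in it, we call $\Separate$.

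By Lemma~\ref{lem:core}(a) with $w_s=144\kappa^2R_{s-1}$, the core $Z$ has diameter at most $576\kappa^2\tau R_{j-1}\le S_j$. In each round, run Lemma~\ref{lem:es} in $C$ from the vertices of $Z$, with radius $48\kappa^2S_j\le R_j$. Suppose that some $v\in P$ has an estimate above $144\kappa^2S_j$. Since $B(v,R_j)\subseteq C$, we get $d(v,Z)>48\kappa^2S_j$. We then call $\Separate(v,x)$ for any vertex $x$ of $Z$. When no such $v$ remains, $P$ has diameter at most $(288\kappa^2+1)S_j\le\tau^3R_{j-1}$. When a run stops and $P$ is not empty, we choose a new block.

\paragraph{Running time.}
A run stops only when $|K|<b_j/2$. By then, at least $b_j/8$ tokens lie on vertices that left $P$, or a group below $P$, during the run. These are at least $b_j|P|/(16N_0)$ distinct vertices, where $|P|$ is taken at the start of the run. Each vertex leaves at most $\Psi$ groups. So $O(\Psi N_0/b_j)$ runs start while $|P|$ is within a given factor of two, and there are $\Psi^{O(1)}|\dom P|/b_j$ runs in all.

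The runs are disjoint in time, and $\Gamma[\dom P]$ has at most $\Delta|\dom P|$ updates. Put $\Phi=\Psi\Delta R_J/u$. By Lemma~\ref{lem:core}(b), there are $\Phi^{O(1)}|\dom P|/b_j$ rounds in all. Since $|C|\le qb_j$, each round costs $\Phi^{O(1)}qb_j$, including the ES tree and the choice of a block. Finally, $\sum_P|\dom P|\le\Psi N$.
\end{proof}

\subsection{Networks for all distance scales}

The clusters of one network give a coarser network.

\begin{lemma}\label{lem:step}
Let $\epsilon_0\le1/14$ satisfy $\eta+14\epsilon_0\le1$, and put $\Lambda=\tau^3/\epsilon_0$. Apply Theorem~\ref{thm:clusters} with $R_j=\Lambda^ja/\epsilon_0$. Within the same time bound we can maintain a network with parameters
\[
u'=a,\qquad a'=5\Lambda^Ja,\qquad\eta'=\eta+14\epsilon_0,\qquad\Delta'=O(\Psi^2q\Lambda^J/\epsilon_0).
\]
\end{lemma}

\begin{proof}
Each edge $e$ of $G$ gets a hub, joined to the two ends of $e$ with length $w(e)/2$. Each cluster $P$ of level $j$ gets a hub, joined to every $x\in C(P)$ of finite estimate with length $\hat d_P(x)+\epsilon_0R_j$. All lengths are rounded up to multiples of $a$. Property (N1) follows from Theorem~\ref{thm:clusters}(c), and (N2) holds because $P$ has diameter at most $\epsilon_0R_j$. Moreover, if $v$ has level $j$ and $d(x,v)\le R_j$, then there is a step from $x$ to $v$ of length at most
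\begin{equation}\label{eq:step}
(1+\eta)d(x,v)+5\epsilon_0R_j .
\end{equation}

For (N3), let $\pos(x)$ be the weight of $\pi$ up to $x$. Divide the positions into half-open intervals of length $R_0/2$. The waypoints are the first and last vertex of $\pi$ in each interval. There are at most $4w(\pi)/R_0+2\le(w(\pi)+a')/u'$ of them. Call an edge \emph{long} if its weight exceeds $R_0/2$. Consecutive waypoints whose positions differ by more than $R_0/2$ are the ends of a long edge.

Put $\psi(x)=(1+\eta')\pos(x)+a'$. For $i\ge1$, set $\phi_i=\psi(x_i)-10\epsilon_0w(e)$ if $x_i$ is preceded by a long edge $e$, and set $\phi_i=\psi(x_i)$ otherwise. In the first case, the hub of $e$ gives a step from $x_{i-1}$ of length at most $(1+4\epsilon_0)w(e)\le\phi_i-\phi_{i-1}$.

In the second case, fix the present time or an earlier one, and let $j$ be the level of $x_i$ at that time. Let $x_{i'}$ be the first waypoint with $h:=\pos(x_i)-\pos(x_{i'})\le R_j$. Then $i'<i$. We use the step~\eqref{eq:step}, and we show that its error term $5\epsilon_0R_j$ is covered.
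\begin{itemize}
\item If $i'=0$, it is at most $a'$.
\item If $h\ge R_j/2$, it is at most $10\epsilon_0h\le(\eta'-\eta)h$.
\item Otherwise, $x_{i'}$ is preceded by a long edge of weight more than $R_j/2$. Then $\phi_{i'}\le\psi(x_{i'})-5\epsilon_0R_j$.
\end{itemize}
In each case the step has length at most $\phi_i-\phi_{i'}$.
\end{proof}

From now on, put $\xi=2^{\sqrt{\log n\cdot\log(\epsilon^{-1}\log n)}}$.

\begin{lemma}\label{lem:networks}
For $n^{-O(1)}\le\epsilon<1$ and $n^{-O(1)}\le a\le n^{O(1)}$, we can deterministically maintain a $(u,a,\epsilon,\Delta)$-network with $\Delta,\,a/u\le\xi^{O(1)}$ in total time $m\xi^{O(1)}$.
\end{lemma}

\begin{proof}
Let $u_0=n^{-O(1)}$ be a small enough power of $1/2$. The first network has a hub for each edge $e$ of $G$, with two edges of length $w(e)/2$. It also has a hub for each vertex of $G$, joined to all copies of that vertex with length $u_0$. As waypoints of a path, take its ends and the ends of its edges of positive weight. A path of weight $w$ has at most $w$ such edges. So this is a $(u_0,2u_0,2u_0,O(1))$-network.

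Apply Lemma~\ref{lem:step} repeatedly, with $\epsilon_0=\epsilon/\Theta(\log n)$, $\kappa=\lceil\log N\rceil$ and
\[
J=\Big\lceil\sqrt{\log n/\log(\epsilon^{-1}\log n)}\,\Big\rceil .
\]
Take $b_j=q^j$, where $q$ is the least power of two with $q^{J+1}\ge N$. Then $q$, $\Psi$ and $\Lambda^J$ are all $\xi^{O(1)}$. The bound $\Delta'$ does not depend on $\Delta$, so every stage takes time $m\xi^{O(1)}$. There are $O(\log n)$ stages, so $\eta$ stays below $\epsilon$. We use the last network whose additive term is at most $a$.
\end{proof}

\subsection{Hopset size and stretch}

\begin{theorem}\label{thm:general}
For integers $k,p\ge1$ and $0<\epsilon,\zeta<1$, we can deterministically maintain a $(\beta,1+\epsilon)$-hopset of size $\tilde O(n^{1+\frac1{2^k-1}})$ with
\[
\beta=(2p/\zeta)^{O(p)}\cdot O\big((k+p)/\epsilon\big)^{k+p-1}
\]
in total update time $m\,n^{\frac1{p+1}+\zeta}(\beta\xi)^{O(1)}$.
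\end{theorem}

Theorem~\ref{thm:main} follows by taking $p=\lfloor1/\rho\rfloor$ and $\zeta=\frac12(\rho-\frac1{p+1})$, since then $\beta\xi=n^{o(1)}$.

\begin{proof}
We may assume that $\zeta\ge1/\log n$. We may also assume that $\beta<n$, since otherwise the empty hopset works. Hence $k,p\le\log n$ and $\epsilon>1/n$. For each of the $O(\log n)$ relevant powers of two $D$, we maintain edges that serve the distances in $(D/2,D]$. Put $\nu=1/(2^k-1)$. Put $\epsilon_1=\epsilon/(C_0(k+p))$, where $C_0$ is a large constant.

\paragraph{Parameters.}
Let $\kappa=\lceil C_0p/\zeta\rceil$, $j_0=2p+1$ and $J=j_0+p$. Let $q$ be the least power of two with $q\ge n^{1/(p+1)}$. Let $b^*$ be the least power of two with $b^*\ge\min\{N,\Psi^3qN/n\}$. Set $b_j=\min\{q^j,b^*\}$ for $j\le j_0$, and $b_j=b^*q^{j-j_0-1}$ for $j>j_0$. Then $b_{j+1}\le qb_j$ and $b_{J+1}\ge N$. Define the radii by $R_J=2D$ and
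\[
R_j=\tau^3R_{j-1}\quad(j\le j_0),\qquad R_j=\frac{(p+1)\tau^3}{\epsilon_1}R_{j-1}\quad(j>j_0).
\]
Put $D_{k+j-j_0-1}=R_j/2$ for $j>j_0$. Put $D_{k-1}=R_0/7$, and $D_{i-1}=\epsilon_1D_i$ for $0\le i<k$. Then
\begin{equation}\label{eq:ratio}
D/D_0=O\big((p+1)^p\,\tau^{3J}\,\epsilon_1^{-(k+p-1)}\big).
\end{equation}
Run Theorem~\ref{thm:clusters} on a network from Lemma~\ref{lem:networks} with $\eta=\epsilon_1$ and $a=D_{-1}$.

We will give each vertex of $V$ a \emph{rank} in $\{0,\dots,k+p-1\}$. Every hopset edge will weigh at least the distance between its ends, and the following will hold.
\begin{enumerate}
\item[(R)] If $v$ and $v'$ both have rank $i$ and $d(v,v')\le D_i$, then the hopset joins them by a path of length at most $d(v,v')+O(\epsilon_1D_i)$. The path has at most $3$ edges if $i<k$, and at most $2p+3$ edges otherwise.
\end{enumerate}

\paragraph{High ranks.}
A vertex of level $j>j_0$ has rank $k+j-j_0-1$. For each cluster $P$ of such a level, fix a $q$-ary tree of depth at most $p+1$ whose leaves are the vertices of $P\cap V$. Each tree node with a remaining leaf below it is represented by the representative of one of its children. We join that vertex to the representatives of the other children by edges of weight $\tau^3R_{j-1}$. Let $z_P$ represent the root.

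For clusters $P,P'$ of the same level with $z_{P'}\in C(P)$ and $z_P\in C(P')$, add a \emph{link} $z_Pz_{P'}$ of weight $\hat d_P(z_{P'})+\tau^3R_{j-1}$. If $v\in P$ and $v'\in P'$ are within distance $R_j/2$, then $d(z_P,z_{P'})\le R_j$, so the link exists. The two tree paths have total weight at most $2\epsilon_1R_j$. This proves (R).

The trees have fewer than $n$ edges in total. By Theorem~\ref{thm:clusters}(c), each cluster has $O(\Psi^2q)$ links. A nonempty level $j>j_0$ has $b^*\le b_j<N$, so it has $O(\Psi^3qN/b^*)=O(n)$ links. When a vertex leaves a cluster, we update $O(pq)$ tree edges and $O(\Psi^2q)$ links.

\paragraph{Low ranks.}
When $v\in V$ first has level at most $j_0$, it has a territory of size at most $b^*$. From then on, run Lemma~\ref{lem:es} from $v$ in this territory with radius $R_0$, obtaining estimates $\hat d_v$. Put $c_i=n^{(2^i-1)\nu}$, so that $c_0=1$ and $c_k=n$. The rank of $v$ is the least $i$ such that at most $c_{i+1}$ vertices $x\in V$ have $\hat d_v(x)\le21D_i$. It is less than $k$, and it never increases. If $v$ has rank $i$, then $B(v,21D_{i-1})$ contains at least $c_i$ vertices of $V$.

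Each vertex $v$ of rank $i$ is joined to a \emph{center} $z$ of rank $i$ with $\hat d_v(z)\le126D_{i-1}$, by an edge of weight $\hat d_v(z)$. If there is no such center, $v$ becomes one, and it remains one until its rank changes. A center $z$ is linked to every center $z'$ of its rank with $\hat d_z(z')\le6D_i$, by an edge of weight $\hat d_z(z')$. If $d(v,v')\le D_i$, then the centers of $v$ and $v'$ are within distance $2D_i$ and so are linked. This proves (R).

A new center is at distance more than $42D_{i-1}$ from the existing centers of its rank, and distances never decrease. So the balls of radius $21D_{i-1}$ around these centers are disjoint, and there are at most $n/c_i$ centers. The balls of the centers to which $z$ links lie in $B(z,7D_i)$, and $\hat d_z\le21D_i$ on that ball. So $z$ creates at most $c_{i+1}/c_i$ links, and rank $i$ has at most $nc_{i+1}/c_i^2=n^{1+\nu}$ links.

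There are at most $nb^*=O(\Psi^3qN)$ pairs $(v,x)$ with $x$ in the territory used by $v$. We examine a pair when $\hat d_v(x)$ changes, and when either vertex changes its rank or becomes a center. The latter events happen $O(k)$ times per pair.

\paragraph{Stretch and hopbound.}
Walk along a shortest path whose length is in $(D/2,D]$. At a vertex of rank $i$, use (R) to jump to the last vertex of rank $i$ within distance $D_i$ along the path. Then follow one edge of the path, and repeat. The starting points of the jumps of rank $i$ are more than $D_i$ apart, so there are at most $2D/D_i$ such jumps. The total error is $O((k+p)\epsilon_1D)\le\epsilon D/2$. The $D_i$ grow geometrically and $D_k\ge pD_0$, so the number of edges is $O(D/D_0)$. By~\eqref{eq:ratio}, this is the claimed hopbound.

\paragraph{Putting it together.}
Each scale has $O((k+p)n^{1+\nu})$ edges and takes time $Nq(\Psi\beta\xi)^{O(1)}$. By the choice of $\kappa$, the factor $\Psi^{O(1)}$ is at most $n^\zeta(\log n)^{O(p)}$. Finally, $(\log n)^p\le\max\{p^{3p},\xi^{O(1)}\}\le(\beta\xi)^{O(1)}$.
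\end{proof}

\section{Applications}

In this section, $\sigma$ ranges over the $O(\log n)$ relevant powers of two, and scale $\sigma$ serves the distances in $(\sigma/2,\sigma]$. No scale underestimates a distance, so we report the smallest estimate.

\subsection{$(1+\epsilon)$-SSSP and $(1+\epsilon)$-MSSP}

\begin{proof}[Proof of Theorem~\ref{thm:sssp}]
For (a), take the network of Lemma~\ref{lem:networks} with $\eta=\epsilon/3$ and $a=\epsilon\sigma/3$. Run Lemma~\ref{lem:es} from the source with radius $\sigma$. This takes time $m\xi^{O(1)}$.

For (b), choose a constant $\delta>0$ with $n^\delta\le\min\{s,m/n\}$. Apply Lemma~\ref{lem:step} once more on top of Lemma~\ref{lem:networks}, with constants $\epsilon_0$, $J$ and $\kappa$, so that $\eta'\le\epsilon/3$ and $a'=\epsilon\sigma/3$. If $J$ and then $\kappa$ are large enough, this takes time $O(mn^\delta)$ and gives $\Delta'\le n^\delta$.

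Keep only the main copies, and attach the hub of each edge of $G$ to the main copies of its ends. The proof of Lemma~\ref{lem:step} shows, without change, that (N2) and (N3) hold for paths in $G$. This network has $O(m+n\Delta')=O(m)$ edge updates in total, and $\sigma/u'=O(1)$. So Lemma~\ref{lem:es} takes time $\tilde O(m)$ per source.
\end{proof}

\subsection{APSP distance oracles}

\begin{proof}[Proof of Theorem~\ref{thm:apsp}]
Apply Theorem~\ref{thm:clusters} to a network with $a=\sigma$ and $\eta=1/2$. Use $R_j=\tau^{3j}\sigma$, $b_j=q^j$, $J=\Theta(1/\rho)$ and $\kappa=\Theta(1/\rho^2)$, with constants large enough to make the time $O(mn^\rho)$. For a query $(x,y)$, let $P$ be the cluster of $x$. Scale $\sigma$ reports $\hat d_P(y)+R_J$, or $\infty$ if $y\notin C(P)$. This is at least $d(x,y)$, and it is at most $(3+\tau^{3J})\sigma$ when $d(x,y)\le\sigma$. Each scale needs one dictionary lookup.
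\end{proof}

\section{Hardness of Smaller Hopbounds}

We now prove Theorem~\ref{thm:lower}. In this section, $n$ is the number of variables of a $w$-CNF formula. The constants $c>w$ and $\ell\ge2$ are chosen at the end.

\paragraph{Blocks.}
Split the variables into $c$ blocks, and split each block into $L+1$ parts of $f$ variables. After adding $o(n)$ dummy variables, we may assume that $f$ is a perfect square. Put $M=2^f$. We write an assignment of block $i$ as $(v_i,z_{1,i},\dots,z_{L,i})$.

We first isolate a solution, in the manner of~\cite{VV}. For each block, choose $e$ uniformly from $\{0,\dots,n\}$, and \emph{allow} each assignment of that block independently with probability $2^{-e}$. Any fixed nonempty set of assignments of the block has exactly one allowed member with probability $\Omega(1/n)$. Apply this block by block, each time to the values that extend the earlier choices to a solution. It follows that a satisfiable formula has exactly one allowed solution with probability $\Omega(1/n)^c$.

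View an assignment of a part as a vector $v$ of $\sqrt f$ digits in base $2^{\sqrt f}$, and put $\varphi(v)=(v,\|v\|^2)$. By strict convexity,
\begin{equation}\label{eq:convex}
\varphi(v^1)+\dots+\varphi(v^x)=x\,\varphi(v)\quad\Longrightarrow\quad v^1=\dots=v^x=v .
\end{equation}

\paragraph{The graph.}
A \emph{test} of level $j$ is a sequence of $Q=\binom cw$ \emph{moves} of level $j$, one for each set $I$ of $w$ blocks. A \emph{gadget} of level $j$ consists of $\ell+1$ tests of level $j$, called its own tests, with a gadget of level $j-1$ between each two consecutive tests. A gadget of level $0$ is empty. So a gadget of level $j\ge1$ contains between $\ell^j$ and $2\ell^j$ tests of level $1$.

Our graph follows one gadget of level $L$. It has layers $0,\dots,T$, with one move between each two consecutive layers. Let $\chi_{j,i}(h)$ count the moves of level $j$ before layer $h$ whose set $I$ contains $i$. A vertex of a layer is an array $(y_{j,i})_{j\le L,\,i\le c}$. Each entry is an integer point of a box that contains all sums of at most $T+1$ values of $\varphi$. Since $T$ is constant, the box has $M^{1+o(1)}$ points.

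Consider the move from layer $h$ to layer $h+1$, with level $j$ and set $I$. For each vertex $y$ of layer $h$ and each choice of $(v_i)_{i\in I}$, we try to \emph{decode} the blocks in $I$ by solving
\[
y_{j',i}=\varphi(z_{j',i})+\chi_{j',i}(h)\,\varphi(v_i)\qquad(1\le j'\le L,\ i\in I).
\]
Suppose that this succeeds, that the decoded assignments are allowed, and that they satisfy all clauses contained in these blocks. Then we add an edge of weight $\ell^{j-1}$ from $y$ to the array obtained by adding $\varphi(v_i)$ to $y_{j,i}$ for each $i\in I$. The undirected graph so defined has size at most $M^{cL+w+o(1)}$, and it can be built within the same bound.

Let $\psi(h)$ be the sum of the weights of the moves before layer $h$. Then $\psi(T)\le2LQ\ell^L$. The \emph{excess} of a walk or edge from layer $h$ to layer $h'$ is its weight minus $\psi(h')-\psi(h)$. Each backward use of a move of level $j$ contributes $2\ell^{j-1}$ to the excess of a walk. We use the following fact twice.
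\begin{enumerate}
\item[($*$)] Suppose that a walk crosses a test using only forward moves, and that it uses the same value $v_i$ whenever block $i$ occurs. Then every $y_{j',i}-\chi_{j',i}(h)\varphi(v_i)$ is constant along the test. So all its moves decode parts of one assignment, and this assignment is an allowed solution.
\end{enumerate}

A hopset edge from a vertex $y$ in layer $h$ to a vertex $y'$ in layer $h'>h$ is a \emph{certificate} if, for some $j$, the following three conditions hold:
\begin{itemize}
\item a whole test of level $j$ lies between the two layers;
\item the excess of the edge is less than $2\ell^{j-1}$;
\item for each $i$ there is $v_i$ with $y'_{j,i}-y_{j,i}=(\chi_{j,i}(h')-\chi_{j,i}(h))\,\varphi(v_i)$.
\end{itemize}
These conditions can be checked in time $n^{O(1)}$.

\begin{lemma}\label{lem:sound}
If a certificate weighs at least the distance between its ends, then the formula is satisfiable.
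\end{lemma}

\begin{proof}
A shortest path from $y$ to $y'$ uses no move of level $j$ backward. So its moves of level $j$ are exactly those between $h$ and $h'$, each used once. By~\eqref{eq:convex}, they all use the values $v_i$. Now apply ($*$).
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that there is exactly one allowed solution. Let $\epsilon=1/(8LQ\ell)$ and $\beta<\ell^L/2$. Then every $(\beta,1+\epsilon)$-hopset contains a certificate.
\end{lemma}

\begin{proof}
Let $(v^*,z^*)$ be the solution. The \emph{true} vertex of layer $h$ has entries $\varphi(z^*_{j,i})+\chi_{j,i}(h)\varphi(v^*_i)$. The true vertices form a path of weight $\psi(T)$. Hence its two ends are joined, in the graph together with the hopset, by at most $\beta$ hops of total excess at most $\epsilon\psi(T)\le\ell^{L-1}/4$. Expand each hop into a shortest path, and call the resulting walk $W$.

Call a gadget \emph{clean} if $W$ never moves backward in its own tests, or in the own tests of a gadget containing it. The own tests of a clean gadget are crossed exactly once, and we call them clean too. A backward move of level $j$ spoils at most $2\ell^j$ tests of level $1$, and it adds $2\ell^{j-1}$ to the excess. So at most $\ell^L/4$ tests of level $1$ are not clean.

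We claim that $W$ visits only true vertices in clean tests. We argue from the top level down. Consider a clean gadget of level $j$. The walk enters and leaves it at true vertices, by the choice of the ends of $W$ or by induction. In between, $W$ stays in the gadget, and the entries $y_{j,i}$ change only in its own tests. By~\eqref{eq:convex}, all moves of these tests use the values $v_i^*$. By ($*$), each of these tests decodes an allowed solution, which must be $(v^*,z^*)$. This proves the claim. It also shows that the entries $y_{j,i}$ have their true values throughout the gadget.

Now suppose that there is no certificate. Consider a hop whose expansion contains a whole clean test of level $1$. Among the gadgets containing this test, take the one of largest level $j$ such that the hop contains one of its own tests. The hop stays within this gadget and, if $j<L$, the two neighboring tests of level $j+1$. So the entries $y_{j,i}$ are true at both of its ends. As the hop is not a certificate, its excess is at least $2\ell^{j-1}$. It contains at most $2\ell^j$ tests of level $1$. Summing over the hops, at most $\ell^L/4$ clean tests of level $1$ lie inside single hops.

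At least $\ell^L/2$ tests of level $1$ remain, and each has the end of a hop in one of its interior layers. This contradicts $\beta<\ell^L/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\delta=(1-L\rho)/(3L+3)>0$. Given $w$, choose $c>w$ so large that
\[
(cL+w)(1+\rho)\le(1-2\delta)\,c(L+1).
\]
Since $\beta(\epsilon)=o(\epsilon^{-L})$, we can then choose $\ell$ so that $\beta(\epsilon)<\ell^L/2$ for $\epsilon=1/(8LQ\ell)$.

Build the graph, compute a hopset, and scan it for a certificate. If one is found, check its weight with one shortest path computation, and accept if the check passes. By Lemma~\ref{lem:sound}, we never accept an unsatisfiable formula. By Lemma~\ref{lem:complete}, we accept a satisfiable one with probability $n^{-O(1)}$, so $n^{O(1)}$ repetitions suffice. Since $M^{c(L+1)}=2^{n+o(n)}$, the total time is $2^{(1-2\delta+o(1))n}$.
\end{proof}

\begin{thebibliography}{99}\small
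\bibitem{ABP} A. Abboud, G. Bodwin and S. Pettie. A hierarchy of lower bounds for sublinear additive spanners. \emph{SIAM J. Comput.}, 2018.
\bibitem{ABCP} B. Awerbuch, B. Berger, L. Cowen and D. Peleg. Near-linear time construction of sparse neighborhood covers. \emph{SIAM J. Comput.}, 1998.
\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 1946.
\bibitem{BPS20} A. Bernstein, M. Probst Gutenberg and T. Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. \emph{FOCS}, 2020.
\bibitem{BPS21} A. Bernstein, M. Probst Gutenberg and T. Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. \emph{FOCS}, 2021.
\bibitem{BHHT} G. Bodwin, B. Haeupler, D. E. Hershkowitz and Z. Tan. Simple length-constrained expander decompositions. arXiv:2510.10227.
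\bibitem{Che} S. Chechik. Near-optimal approximate decremental all pairs shortest paths. \emph{FOCS}, 2018.
\bibitem{Chu21} J. Chuzhoy. Decremental all-pairs shortest paths in deterministic near-linear time. \emph{STOC}, 2021.
\bibitem{Chu23} J. Chuzhoy. A distanced matching game, decremental APSP in expanders, and faster deterministic algorithms for graph cut problems. \emph{SODA}, 2023.
\bibitem{Coh} E. Cohen. Polylog-time and near-linear work approximation scheme for undirected shortest paths. \emph{J. ACM}, 2000.
\bibitem{CLMW} B. Cui, H. Li, X. Miao and H. Wang. Partially dynamic single-source shortest paths in almost-linear time. arXiv:2610.07468.
\bibitem{EN16} M. Elkin and O. Neiman. Hopsets with constant hopbound, and applications to approximate shortest paths. \emph{FOCS}, 2016.
\bibitem{EN19} M. Elkin and O. Neiman. Linear-size hopsets with small hopbound, and constant-hopbound hopsets in RNC. \emph{SPAA}, 2019.
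\bibitem{ES} S. Even and Y. Shiloach. An on-line edge-deletion problem. \emph{J. ACM}, 1981.
\bibitem{HHT} B. Haeupler, D. E. Hershkowitz and Z. Tan. Parallel greedy spanners. arXiv:2304.08892.
\bibitem{HLS} B. Haeupler, Y. Long and T. Saranurak. Dynamic deterministic constant-approximate distance oracles with $n^\epsilon$ worst-case update time. \emph{FOCS}, 2024.
\bibitem{HRZ} B. Haeupler, A. Roeyskoe and Z. Zhang. Better diameter bounds for efficient shortcuts and a structural criterion for constructiveness. arXiv:2602.10747.
\bibitem{HKN} M. Henzinger, S. Krinninger and D. Nanongkai. Decremental single-source shortest paths on undirected graphs in near-linear total update time. \emph{J. ACM}, 2018.
\bibitem{HP} S.-E. Huang and S. Pettie. Thorup--Zwick emulators are universally optimal hopsets. \emph{Inf. Process. Lett.}, 2019.
\bibitem{IP} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 2001.
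\bibitem{KRS} E. Koveshi, L. Roditty and A. Sapir. First near-additive all-pairs approximate shortest paths in decremental weighted graphs. arXiv:2611.04635.
\bibitem{LN} J. Łącki and Y. Nazari. Near-optimal decremental hopsets with applications. \emph{ICALP}, 2022. arXiv:2009.08416.
\bibitem{VV} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theor. Comput. Sci.}, 1986.
\end{thebibliography}

\appendix

\section{Ball Growing}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Consider a cut, and put $x=\lambda^{-\mathrm{depth}(A)-1}$. The exponent of each element of $B$ drops by $(\lambda-1)x\le1$. The exponent of each element of $B'\setminus B$ grows by $x\le1$. So the total weight changes by at most
\[
2x(\mu-1)\,\omega(B)-\tfrac12(\lambda-1)x\,\omega(B)=0 .
\]
Thus it stays at most $eN'=\mu^{\kappa^2}$. All weights are at least $1$, which proves the first claim.

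Each exponent is at most $\ln(eN')$. So an element is in at most $\lambda^\kappa\ln(eN')$ sets at any time. Since $\lambda\le\mu^4$, this is $\gamma^{O(1)}$. An element leaves a set only by entering a deeper one. So the number of sets to which it ever belongs is larger by a factor of at most $\kappa+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
We first give every node a \emph{home} that contains its ball of radius $r$. Use Lemma~\ref{lem:cut} on the nodes of $Y$. While some node has no home, grow balls $B_i$ of radius $2ri$ around it, inside the current set of depth $0$. Cut the first good pair $(B_i,B_{i+1})$. Make $B_{i+1}$ the home of the nodes within distance $2ri+r$ that have none yet. A node without a home keeps its whole ball of radius $r$ inside the set of depth $0$, so the homes are valid. They have diameter at most $4\kappa^2r$, and each node lies in at most $\Psi_0=\gamma^{O(1)}$ of them. The time is $\gamma^{O(1)}$ times the size of $Y$.

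For (a), treat each block separately. Choose the home $C$ of a remaining token. Repeatedly remove one token whose home is $C$ together with one token outside $C$. If the tokens outside $C$ run out, we are done. Otherwise $C$ is never chosen again, and we repeat. The scan for tokens outside $C$ passes over only tokens inside $C$, which gives the time bound.

For (b), select each home independently with probability $1/(2\Psi_0)$, and let $I_C$ indicate that $C$ is selected. Keep a pair $(x,y)$ if the home of $x$ is selected and no selected home contains $y$. The kept pairs are separated as required. Their number is at least
\[
\sum_{(x,y)\in M}I_{\mathrm{home}(x)}\Big(1-\sum_{C\ni y}I_C\Big).
\]
Since $y\notin\mathrm{home}(x)$, this has expectation at least $|M|/(4\Psi_0)$. It is a quadratic polynomial with $O(\Psi_0|M|)$ terms. So the method of conditional expectations finds a selection that is at least as good, within the time bound.
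\end{proof}

\section{Monotone ES tree}

\begin{proof}[Proof of Lemma~\ref{lem:es}]
We adapt the monotone ES tree of~\cite{HKN}. All estimates start at $0$. Call $x\in C\setminus S$ \emph{supported} if some step of $\Gamma[C]$, from a vertex $y$ to $x$, has length at most $\hat d(x)-\hat d(y)$. While some vertex outside $S$ with a finite estimate is unsupported, raise its estimate by $u$. An estimate above $3R$ becomes $\infty$. When this process stops, following supports back to $S$ and using (N2) gives $\hat d(x)\ge d(S,x)$.

For the upper bound, take the waypoints of $\pi$. Their labels are at most $3R$. We show that $\hat d(x_i)\le\phi_i$ has held at all times. This is clear for $x_0\in S$. Suppose that $\hat d(x_i)$ is raised at some moment. By (N3), there is then a step from some $x_{i'}$ with $i'<i$, of length $h\le\phi_i-\phi_{i'}$. This step does not support $x_i$, and all estimates and lengths are multiples of $u$. So the new estimate is at most $\hat d(x_{i'})+h\le\phi_i$, by induction on $i$.

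To test support, each hub stores the minimum over its edges of estimate plus length, with values above $3R$ treated as $\infty$. By (N1), this value never decreases after the hub is created. So every hub and every vertex changes its value $O(R/u)$ times, and each change costs one heap operation per incident edge.
\end{proof}

\end{document}
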